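# The Logarithmic Price of an Intractable Normalizing Function in Bayesian Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Likelihoods with intractable normalizing functions are used for dispersed counts, lattice data, networks, and point patterns. The exchange algorithm removes the normalizing function by simulating from the model, but it can mix far more slowly than the ideal chain that one would run if the function were known. We determine how much of this loss is unavoidable. Racing the exchange test against its reverse reproduces the ideal Barker chain exactly. We prove that $n$ iterations from stationarity use at most $8n\log(n+1)/\varepsilon$ simulations with probability at least $1-\varepsilon$. This holds for every model, every proper prior, and every proposal that does not depend on the data, when the data come from the Bayesian model. For natural exponential families with log-concave priors, a bridged race obeys the same bound, with a larger absolute constant, for every dataset and every symmetric random-walk proposal. Neither bound involves the dimension, the sample size, or the step size. We also show that the logarithm cannot be removed. There are models on which the ideal chain needs $O(K)$ iterations, every black-box algorithm needs $\Omega(K\log K)$ queries, and the exchange algorithm needs $\Omega(K^2)$ iterations. We apply the results to spatial Conway–Maxwell–Poisson regression.

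## 1 Introduction

Many models have a likelihood $h_\theta(y)/Z(\theta)$ in which $h_\theta$ is easy to evaluate and $Z(\theta)$ is not. Examples include Ising and Potts models, exponential random graph models, Gibbs point processes, and Conway–Maxwell–Poisson (COMP) regression (see Haran et al., 2026, for a review). The exchange algorithm (Murray et al., 2006), which builds on Møller et al. (2006), cancels $Z$ from the Metropolis–Hastings (MH) ratio by drawing one auxiliary dataset per iteration. Kang et al. (2023) use it to fit spatial mean-parameterized COMP models. They report that some of its updates can be impractically slow, and their convergence bound requires a compact parameter space and two-sided bounds on $h_\theta$. Behind such difficulties lies a general question. If we can simulate from the model, how much more does posterior sampling cost than it would if $Z$ were known?

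The available answers are partial. Wang (2022) gives conditions under which the exchange algorithm inherits geometric ergodicity from the ideal MH chain, and shows that inheritance can fail. Bridging (Murray et al., 2006) and averaging of acceptance ratios (Andrieu et al., 2018) bring the algorithm closer to the ideal chain, but the amount of simulation needed depends on the model. Noisy algorithms (Alquier et al., 2016) change the target, and Russian roulette (Lyne et al., 2015) introduces signed weights. The two-coin Bernoulli factory (Gonçalves et al., 2017; Vats et al., 2022) implements Barker's (1965) chain exactly, but its cost can be exponential in the sample size. Stumpf-Fétizon and Gonçalves (2025) reduce that cost to a polynomial for models that factorize. We know of no earlier bound on the overhead that is uniform over models.

We show that the overhead is logarithmic. Theorem 1 reproduces $n$ iterations of the ideal Barker chain with $O(n\log n)$ simulations, for an arbitrary model and typical data. Theorem 2 does the same for an arbitrary exponential family and arbitrary data. Barker's chain has at least half the spectral gap of the MH chain, so warm-start guarantees proved for tractable likelihoods carry over. Theorem 3 gives a matching lower bound over general models for all black-box algorithms, whether or not they are Markov chains. We also find that the worst-case slowdown of the exchange algorithm on typical data is quadratic.

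The algorithm is assembled from known parts. It applies the two-coin method to the forward and reverse exchange tests, and its validity is an instance of Bennett's (1976) identity. Lee and Łatuszyński (2014) study a related race between simulations at two parameter values in approximate Bayesian computation. Our contribution is the cost analysis and the lower bound. The proof of Theorem 1 rests on the fact, familiar from posterior predictive checking (Meng, 1994), that the observed data are exchangeable with data simulated at a posterior draw.

Section 2 introduces the models and the ideal chains. Section 3 describes the algorithm and states the upper bounds, and Section 4 states the lower bound. Section 5 treats spatial COMP regression, and Section 6 discusses limitations. The theorems are proved in Supplemental Sections A to C.

## 2 Models and ideal chains

### 2.1 Models with an intractable normalizing function

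The parameter space $\Theta$ and the sample space are standard Borel spaces. The model has densities $p_\theta(x)=h_\theta(x)/Z(\theta)$ with respect to a $\sigma$-finite measure, where $h\ge0$ is jointly measurable and $0<Z(\theta)<\infty$. Here $x$ is an entire dataset, and the support of $p_\theta$ may depend on $\theta$. We can evaluate $h_\theta(x)$, and we can draw from $p_\theta$. One such draw is called a *simulation*.

Let $\Pi$ be the prior and $\pi_y$ the posterior given data $y$. For proper $\Pi$, the *prior predictive* distribution is the law of $y$ when $\theta\sim\Pi$ and $y\sim p_\theta$. An initial distribution $\xi_y$ is *$M$-warm* if $\xi_y\le M\pi_y$. We write $\|\cdot\|$ for total variation distance, with values in $[0,1]$.

### 2.2 The ideal chains

Let $Q$ be a proposal kernel. Following Tierney (1998), write
$$\Pi(d\theta)Q(\theta,d\theta')=g(\theta,\theta')\,\Lambda(d\theta,d\theta')$$
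with $\Lambda$ symmetric. This is always possible, and it covers block updates and reversible jump moves. Put
$$r=\frac{g(\theta',\theta)}{g(\theta,\theta')},\qquad R=r\,\frac{p_{\theta'}(y)}{p_\theta(y)}.$$
Thus $r$ is the computable part of the MH ratio $R$ that comes from the prior and the proposal. If $\Pi$ is proper, then
$$\iint r\;\Pi(d\theta)Q(\theta,d\theta')\le\iint g(\theta',\theta)\,d\Lambda=1.\tag{1}$$

The *ideal MH chain* accepts $\theta'$ with probability $\min\{1,R\}$. The *ideal Barker chain* accepts with probability $R/(1+R)$. Both are reversible with respect to $\pi_y$. Since $R/(1+R)\ge\frac12\min\{1,R\}$, the Dirichlet form of the Barker chain is at least half that of the MH chain. By the spectral gap of a reversible chain with Dirichlet form $\mathcal E$ we mean $\inf_f\mathcal E(f)/\operatorname{Var}_{\pi_y}f$.

## 3 An exact Monte Carlo algorithm

For an auxiliary dataset $z$, the exchange ratio is
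$$\rho(z)=r\,\frac{h_{\theta'}(y)\,h_\theta(z)}{h_\theta(y)\,h_{\theta'}(z)}=R\,\frac{p_\theta(z)}{p_{\theta'}(z)}\in[0,\infty].$$
The exchange algorithm draws $z\sim p_{\theta'}$, accepts with probability $\min\{1,\rho(z)\}$, and otherwise rejects. The following algorithm, which we call the *race*, requires a rejection to pass a test as well.

**Step 1.** Propose $\theta'\sim Q(\theta,\cdot)$. If $r\,h_{\theta'}(y)=0$, reject and stop.

**Step 2.** Toss a fair coin.

- On heads, draw $z\sim p_{\theta'}$. With probability $\min\{1,\rho(z)\}$, accept $\theta'$ and stop.
- On tails, draw $z\sim p_\theta$. With probability $\min\{1,1/\rho(z)\}$, reject $\theta'$ and stop.

**Step 3.** If no decision was reached, repeat Step 2 with the same $\theta'$.

Each execution of Step 2 is a *round*. It uses one simulation and two new evaluations of $h$.

### 3.1 Exactness

**Lemma 1.** *Let $q_0,q_1$ be probability densities, let $0<R<\infty$, and let $\rho=Rq_0/q_1$. Put*
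$$a=\mathbb E_{q_1}\min\{1,\rho\},\qquad b=\mathbb E_{q_0}\min\{1,1/\rho\}.$$
*Then $a=Rb$ and $\max\{a,b\}\ge1-\|q_0-q_1\|$.*

*Proof.* We have $a=\int\min\{q_1,Rq_0\}$ and $b=\int\min\{q_0,q_1/R\}$, so $a=Rb$. The first integral is at least $\int\min\{q_0,q_1\}$ when $R\ge1$, and the second is when $R\le1$. ∎

Take $q_0=p_\theta$ and $q_1=p_{\theta'}$. A round accepts with probability $a/2$ and rejects with probability $b/2$. The odds are $R$ in every round, so a race that ends almost surely accepts with probability exactly $R/(1+R)$. This remains true if different rounds use different pairs $(q_0,q_1)$ with the same $R$.

### 3.2 Bridging for exponential families

Suppose $h_\theta(x)=\exp\{\theta^\top T(x)\}$ with $\theta\in\mathbb R^d$. We can then use the bridging device of Murray et al. (2006). In a *round of length $\ell$*, set $\theta^{(j)}=\theta+j(\theta'-\theta)/\ell$. For $j=1,\dots,\ell$, independently draw $z_j\sim p_{\theta^{(j)}}$ on heads, or $z_j\sim p_{\theta^{(j-1)}}$ on tails. Then apply the test in Step 2 with
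$$\rho=r\,\frac{h_{\theta'}(y)}{h_\theta(y)}\prod_{j=1}^{\ell}\frac{h_{\theta^{(j-1)}}(z_j)}{h_{\theta^{(j)}}(z_j)}.$$
The normalizing functions telescope, so Lemma 1 applies with $q_0=\bigotimes_jp_{\theta^{(j-1)}}$ and $q_1=\bigotimes_jp_{\theta^{(j)}}$. The *bridged race* runs five rounds of each length $\ell=1,2,4,\dots$, in that order, until it reaches a decision.

### 3.3 Theoretical justification

Let $N_i$ be the number of simulations used in iteration $i$, and let $C_n=N_1+\dots+N_n$. In Theorems 1 and 2 the proposal may change between iterations according to a fixed schedule. Any other $\pi_y$-invariant updates, such as Gibbs steps, may be placed between iterations.

**Theorem 1 (every model).** *Consider any model, any proper prior, and any proposals that do not depend on the data. Draw $y$ from the prior predictive distribution and run the race from an $M$-warm start. Almost surely every race ends, and conditionally on $y$ the output is the ideal Barker chain. For all $i,n\ge1$ and $B>0$,*
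$$\mathbb P(N_i>B)\le\frac{4M}{B},\qquad \mathbb P(C_n>B)\le\frac{8Mn\log(n+1)}{B}.$$

The probabilities are over both the data and the algorithm. The theorem requires no smoothness, moments, compactness, or independence among observations. It even allows $p_\theta$ and $p_{\theta'}$ to be nearly singular for every proposed move.

For the next two corollaries, work in the setting of Theorem 1 with a single proposal $Q$ and no other updates. Let $G_\gamma$ be the set of datasets for which the ideal MH chain has spectral gap at least $\gamma>0$.

**Corollary 1.** *Let $0<\varepsilon<1$ and $n=\lceil(2/\gamma)\log(\sqrt M/\varepsilon)\rceil$. For almost every $y\in G_\gamma$, the law of the race after $n$ iterations is within $\varepsilon$ of $\pi_y$.*

For fixed $M$, accuracy, and failure probability, the cost is therefore $O(\gamma^{-1}\log\gamma^{-1})$ as $\gamma\to0$. Theorem 1 also shows that $O(\gamma^{-2})$ iterations suffice for the exchange algorithm.

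**Corollary 2.** *Let $P_E$ be the exchange kernel, made lazy by holding with probability $1/2$. Then*
$$\mathbb E\left[\mathbf 1\{y\in G_\gamma\}\,\|\xi_yP_E^n-\pi_y\|^2\right]\le\frac{2M}{\gamma\sqrt n}.$$

In exponential families we can dispense with the assumption that the data come from the model.

**Theorem 2 (every dataset).** *Let $h_\theta(x)=\exp\{\theta^\top T(x)\}$, and use the bridged race.*

*(a) Let the prior have a log-concave density on $\mathbb R^d$, possibly improper, that vanishes where $Z=\infty$. Fix any $y$ with a proper posterior. Let $\theta'=\theta+V$, where $V$ is independent of $\theta$ and has a symmetric distribution that may depend on $y$. From an $M$-warm start, almost surely every race ends, the output is the ideal Barker chain, and*
$$\mathbb P(N_i>B)\le\frac{2240M}{B},\qquad \mathbb P(C_n>B)\le\frac{4480Mn\log(n+1)}{B}.$$

*(b) For any prior, dataset, and proposal mechanism, the expected number of simulations needed to decide a given move from $\theta$ to $\theta'$ is at most $30\max\{1,J\}$, where $J=\mathrm{KL}(p_\theta\|p_{\theta'})+\mathrm{KL}(p_{\theta'}\|p_\theta)$.*

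Part (a) allows misspecified models and proposals tuned to the data. It requires no bound on the Fisher information, so it also covers Ising and Potts models at a phase transition. By conditioning, it applies to a block update whenever its assumptions hold given the other parameters. Part (b) covers arbitrary starting points and informed proposals, at a cost that depends on the size of the move.

## 4 Optimality

We now show that no black-box algorithm can avoid the logarithm in general. Such an algorithm may be randomized and adaptive, and it makes two kinds of *query*:

- It may request a simulation from any $p_\theta$, and it receives a label for the simulated dataset.
- It may request $h_\theta(x)$ for any $\theta$, where $x$ is the observed dataset or a previously simulated one.

It learns about datasets only through these evaluations. The exchange algorithm and the race are of this type. Kolmogorov (2018) uses a similar model for lower bounds on estimating partition functions.

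Let $\theta_0\sim\Pi$ and $y\sim p_{\theta_0}$. The algorithm is given $\theta_0$, which is an exact posterior draw, and must produce a second, nearly independent draw $\hat\theta$. We say that it *succeeds* on a family of models if, for each model in the family,
$$\mathbb E\,\big\|\operatorname{Law}(\hat\theta\mid y,\theta_0)-\pi_y\big\|\le\tfrac1{10}.$$
The algorithm knows the family, but it does not know which member it is given.

**Theorem 3.** *For every $K\ge25$ there is a family of models on $\Theta=\{1,\dots,K\}$, with uniform prior and uniform proposal, for which the following statements hold.*

*(a) The ideal MH chain has spectral gap at least $1/K$, and the ideal Barker chain succeeds in $3K$ iterations. The race succeeds with a fixed budget of $O(K\log K)$ queries.*

*(b) Every black-box algorithm that succeeds with at most $B$ queries has*
$$B\ge\frac{K\log(K/4)}{435}-\frac K8.$$

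*(c) The exchange algorithm needs at least $K^2/50$ iterations to succeed.*

Thus the order $n\log n$ in Theorem 1 is optimal, and so is the exponent two for the exchange algorithm in Corollary 2. Supplemental Section C.4 shows that no bound of this kind can hold for every model and every dataset simultaneously. Some restriction on the data, as in Theorem 1, or on the model, as in Theorem 2, is therefore necessary.

## 5 Application to spatial COMP regression

### 5.1 Mean parameterization

The spatial model of Kang et al. (2023) has
$$h_\theta(y)=\prod_i\frac{\lambda(\mu_i,\nu)^{y_i}}{(y_i!)^{\nu}},\qquad \log\mu_i=\mathbf x_i^\top\boldsymbol\beta+\mathbf b_i^\top\mathbf I_{\boldsymbol\delta}\boldsymbol\delta.$$
Here $\lambda(\mu,\nu)$ is the rate that gives mean $\mu$ at dispersion $\nu$, and the diagonal matrix $\mathbf I_{\boldsymbol\delta}$ selects spatial basis vectors. In the zero-inflated version, $\theta$ also contains indicators that replace individual factors by $\mathbf 1\{y_i=0\}$. The priors are proper.

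Theorem 1 applies to both versions, provided we count the calculation of $\lambda(\mu,\nu)$ as part of evaluating $h$. It covers random-walk proposals whose covariances are fixed in advance or depend only on $\theta$. It also covers swaps of either kind of indicator, on any fixed schedule, and Gibbs updates of the precision parameters. The bound does not depend on the number of locations, the number of basis vectors, the size of the counts, or the dispersion.

### 5.2 Rate parameterization

Suppose instead that $\log\lambda_i=\mathbf x_i^\top\boldsymbol\beta+\mathbf b_i^\top\boldsymbol\delta$. Given $\nu$ and the precision parameters, this is a natural exponential family in $(\boldsymbol\beta,\boldsymbol\delta)$ with a Gaussian prior. Theorem 2(a) applies to this block for every vector of counts and any proposal covariance chosen from the data. The block may include $\nu$ if its prior is log-concave.

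## 6 Discussion

Given a simulator, an unknown normalizing function multiplies the cost of the chains considered here by a logarithmic factor, and over general models this factor is unavoidable. Our results compare an implementable chain with the ideal one. They do not assert that the ideal chain mixes quickly, and they count simulations without bounding the time that each takes.

Two assumptions can be relaxed directly. First, suppose each simulation is accurate only to $\eta$ in total variation, as when an inner Markov chain is used. Coupling the draws one at a time shows that the law of a run halted after $B$ simulations changes by at most $B\eta$. Second, suppose the data have density at most $\kappa$ relative to the prior predictive distribution, or a symmetric proposal is chosen from a fixed list of $\kappa$ candidates after seeing the data. In either case the bounds in Theorem 1 hold with an extra factor $\kappa$.

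The logarithmic bounds do not cover cold starts or proposals that use likelihood gradients, for which we have only Theorem 2(b). We also do not know whether the logarithm is necessary within the class of Theorem 2(a).

# Supplementary Material

## A Proof of Theorem 1

### A.1 Cost of one iteration

Suppose first that the current state $\theta$ has law $\pi_y$ given $y$. By Bayes' theorem, we may equivalently draw $\theta\sim\Pi$ and then $y\sim p_\theta$. The proposal does not use $y$. Hence $(\theta,\theta')$ has law $\Pi(d\theta)Q(\theta,d\theta')$, and conditionally on $(\theta,\theta')$ we still have $y\sim p_\theta$.

Condition on $(\theta,\theta')$, and define
$$W(x)=\frac{p_{\theta'}(x)}{p_\theta(x)},\qquad U=\mathbb P_{z\sim p_\theta}\{W(z)\ge W(y)\},\qquad \bar r=\max\{1,r\}.$$
Then $U$ is the upper-tail $p$-value of $W(y)$ under its true distribution. So $\mathbb P(U\le u\mid\theta,\theta')\le u$ for $0\le u\le1$.

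Let $N$ be the number of simulations. If $R=0$, then $N=0$. Otherwise $1/\rho(z)=W(z)/\{rW(y)\}$, which is at least $1/\bar r$ whenever $W(z)\ge W(y)$. Therefore $b\ge U/\bar r$, and each round ends the race with probability at least $U/(2\bar r)$. For every integer $m\ge0$,
$$\mathbb P(N>m\mid\theta,\theta')\le\mathbb E\left[\Big(1-\frac U{2\bar r}\Big)^m\;\Big|\;\theta,\theta'\right]\le\int_0^1\Big(1-\frac u{2\bar r}\Big)^mdu\le\frac{2\bar r}{m+1}.$$
By (1), $\mathbb E\bar r\le2$. Thus
$$\mathbb P(N>m)\le\frac4{m+1},\tag{2}$$
and taking $m=\lfloor B\rfloor$ gives $\mathbb P(N>B)\le4/B$.

If the state is only $M$-warm, this probability is multiplied by at most $M$. In particular the race ends almost surely, so it performs a Barker step by Lemma 1. Every $\pi_y$-invariant kernel preserves $M$-warmness. By induction, every iteration is a Barker step and $\mathbb P(N_i>B)\le4M/B$.

### A.2 Cost of a run

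The second bound in Theorem 1 follows from the next lemma, a form of an inequality of Stein and Weiss (1969).

**Lemma 2.** *Let $N_1,\dots,N_n\ge0$ be arbitrarily dependent, with $\mathbb P(N_i>u)\le c/u$ for all $u>0$. Then $\mathbb P(\sum_iN_i>B)\le2cn\log(n+1)/B$.*

*Proof.* Put $s=B/(2n)$ and $Y_i=\min\{(N_i-s)_+,B/2\}$. If $\sum_iN_i>B$, then $\sum_i(N_i-s)_+>B/2$, and hence $\sum_iY_i\ge B/2$. Moreover,
$$\mathbb EY_i=\int_s^{s+B/2}\mathbb P(N_i>u)\,du\le c\log(n+1).$$
Markov's inequality completes the proof. ∎

### A.3 Proof of Corollary 1

The Barker kernel $P_B$ is positive semidefinite. To see this, let $F$ be the density of $\pi_y(d\theta)Q(\theta,d\theta')$ with respect to $\Lambda$, and let $F'(\theta,\theta')=F(\theta',\theta)$. The acceptance probability is $F'/(F+F')$, and symmetrizing gives
$$\langle f,P_Bf\rangle_{\pi_y}=\frac12\int_{F+F'>0}\frac{\{Ff(\theta)+F'f(\theta')\}^2}{F+F'}\,d\Lambda\ge0.$$
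For $y\in G_\gamma$, the spectrum of $P_B$ on mean-zero functions therefore lies in $[0,1-\gamma/2]$. Since $\int(d\xi_y/d\pi_y)^2d\pi_y\le M$, the Cauchy–Schwarz inequality gives $\|\xi_yP_B^n-\pi_y\|\le\sqrt M e^{-\gamma n/2}$. ∎

### A.4 Proof of Corollary 2

We use a weak Poincaré comparison in the manner of Andrieu et al. (2022). Each round of the race accepts with probability $a/2$, which is also the acceptance probability of $P_E$. So Barker's acceptance probability is at most $ma/2+\mathbb P(N>m\mid y,\theta,\theta')$.

Write $\tau_y(m)=\mathbb P(N>m\mid y)$ at stationarity. For $y\in G_\gamma$ and $0\le f\le1$, the Dirichlet forms satisfy
$$\frac\gamma2\operatorname{Var}_{\pi_y}f\le\mathcal E_B(f)\le m\,\mathcal E_E(f)+\frac{\tau_y(m)}2.$$
Take $f=P_E^n\mathbf 1_A$ for a measurable set $A$. The kernel $P_E$ is reversible and lazy, so the spectral theorem gives
$$\mathcal E_E(f)\le\tfrac14\max_{0\le x\le1}x^{2n}(1-x)\le\frac1{8n}.$$
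Also $|\xi_yP_E^n(A)-\pi_y(A)|^2\le M\operatorname{Var}_{\pi_y}f$. Taking the supremum over $A$,
$$\|\xi_yP_E^n-\pi_y\|^2\le\frac M\gamma\left\{\frac m{4n}+\tau_y(m)\right\}.$$
Choose $m=\lfloor4\sqrt n\rfloor$, average over $y\in G_\gamma$, and apply (2). ∎

## B Proof of Theorem 2

### B.1 Reduction to a line

As in Section A, it suffices for part (a) to prove $\mathbb P(N>B)\le2240/B$ when $\theta\sim\pi_y$. Condition on $V$. If $V=0$, the first round ends the race. Otherwise write $V=\Delta v$ with $\Delta>0$ and $v$ a unit vector. Condition also on the line through $\theta$ with direction $v$, and identify this line with $\mathbb R$.

The current state is now a point $t$, and the proposal is $t+\Delta$. Since $\log Z$ is convex, $t$ has a log-concave density $f=e^\varphi$. We have $f\propto e^\psi L$, where $\psi$ is the concave log prior and $L$ is the likelihood along the line. If $f(t+\Delta)=0$, Step 1 rejects. We therefore consider only points with $f(t)>0$ and $f(t+\Delta)>0$.

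Fix a round length $\ell$, and put $\delta=\Delta/\ell$ and $t_j=t+j\delta$. Let $a,b$ be as in Lemma 1 for this round. Call $t$ *bad for $\ell$* if $\max\{a,b\}<1/2$. The main step is to prove
$$\mathbb P(t\text{ is bad for }\ell)\le56/\ell.\tag{3}$$
We may assume $\ell\ge2$.

### B.2 A moment inequality

Let $0<\epsilon\le\delta$ and suppose $f(t-\epsilon)>0$. We claim that
$$\log\mathbb E_{q_0}\rho^{\epsilon/\delta}\le\varphi(t)-\varphi(t-\epsilon)+\frac\epsilon\delta\{\varphi(t+\Delta-\delta)-\varphi(t)\}.\tag{4}$$

Put $X(z)=v^\top\{T(y)-T(z)\}$. Under $q_0$,
$$\rho=\prod_{j=0}^{\ell-1}\exp\{\psi(t_{j+1})-\psi(t_j)+\delta X(z_{j+1})\},$$
with independent $z_{j+1}\sim p_{t_j}$. The exponential family form gives
$$\mathbb E\,e^{\epsilon X(z_{j+1})}=e^{\epsilon v^\top T(y)}\frac{Z(t_j-\epsilon)}{Z(t_j)}=\frac{L(t_j)}{L(t_j-\epsilon)}.$$
Concavity of $\psi$ gives $(\epsilon/\delta)\{\psi(t_{j+1})-\psi(t_j)\}\le\psi(t_j)-\psi(t_j-\epsilon)$. Consequently,
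$$\log\mathbb E_{q_0}\rho^{\epsilon/\delta}\le\sum_{j=0}^{\ell-1}\{\varphi(t_j)-\varphi(t_j-\epsilon)\}.$$
For $j\ge1$, concavity of $\varphi$ bounds the $j$th term by $(\epsilon/\delta)\{\varphi(t_j)-\varphi(t_{j-1})\}$. These bounds telescope, which proves (4).

### B.3 Bad points lie in a short interval

By Jensen's inequality,
$$b\ge\mathbb E_{q_0}\frac1{1+\rho}\ge\frac1{1+\mathbb E_{q_0}\rho}.$$
Taking $\epsilon=\delta$ in (4) shows that $b\ge1/2$ whenever $f(t-\delta)\ge f(t-\delta+\Delta)$. Reflecting the line and interchanging the endpoints shows that $a\ge1/2$ whenever $f(t+\delta+\Delta)\ge f(t+\delta)$. Every bad point therefore satisfies
$$f(t-\delta)<f(t-\delta+\Delta)\quad\text{and}\quad f(t+\delta)>f(t+\delta+\Delta).$$

Suppose $t$ and $\tilde t\ge t+2\delta$ were both bad. With $u=t+\delta$ and $\tilde u=\tilde t-\delta\ge u$, we would have
$$f(u)f(\tilde u+\Delta)>f(u+\Delta)f(\tilde u).$$
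This contradicts log-concavity, because $u+\Delta$ and $\tilde u$ lie in $[u,\tilde u+\Delta]$ and have the same sum as its endpoints. So the bad set has diameter at most $2\delta$. In particular, the bad points with $f(t)<8/\Delta$ have probability at most $16/\ell$.

### B.4 The remaining bad points lie in the tails

Let $t$ be bad with $f(t)\ge8/\Delta$. Put $\eta=8/\ell$ and $\epsilon=\eta/f(t)$, so that $\epsilon\le\delta$. Let $D=\varphi(t)-\varphi(t+\Delta-\delta)$. Log-concavity gives
$$1\ge\int_t^{t+\Delta-\delta}f\ge\frac{\Delta f(t)}2\int_0^1e^{-Du}\,du\ge\frac{\Delta f(t)}{2(1+D_+)}.$$
Hence $D\ge\Delta f(t)/4$, and so $(\epsilon/\delta)D\ge2$.

If $f(t-\epsilon)\ge f(t)/e$, then (4) gives $\mathbb E_{q_0}\rho^{\epsilon/\delta}\le1/e$. Markov's inequality then yields $b\ge\mathbb P_{q_0}(\rho\le1)\ge1-1/e$, contradicting badness. Thus $f(t-\epsilon)<f(t)/e$.

Let $F$ be the distribution function of $f$. Log-concavity now gives $f(t-\epsilon-u)\le f(t)e^{-1-u/\epsilon}$ for $u\ge0$, so $F(t-\epsilon)\le\eta/e$. There are two cases.

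- If $f\le ef(t)$ throughout $[t-\epsilon,t]$, then $F(t)\le(e+1/e)\eta<4\eta$.
- Otherwise, log-concavity gives $f(t+u)\le f(t)e^{-u/\epsilon}$ for $u\ge0$, so $1-F(t)\le\eta$.

Since $F(t)$ is uniform when $t\sim f$, these points have probability at most $5\eta=40/\ell$. Together with Section B.3, this proves (3).

### B.5 Completion of part (a)

If $t$ is not bad for $\ell$, each round of length $\ell$ ends the race with probability at least $1/4$. All five rounds then fail with probability at most $(3/4)^5<1/4$.

Let $u_k$ be the probability that no decision has been reached after the rounds of length $2^k$. By (3),
$$u_k\le56\cdot2^{-k}+u_{k-1}/4.$$
Since $u_0\le1$, induction gives $u_k\le112\cdot2^{-k}$. The rounds of length at most $2^k$ use fewer than $10\cdot2^k$ simulations in total. For $B\ge10$, choose $k$ with $10\cdot2^k\le B<20\cdot2^k$. Then $\mathbb P(N>B)\le u_k\le2240/B$. For $B<10$ this bound is trivial. The induction in Section A.1 and Lemma 2 finish the proof. ∎

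### B.6 Proof of part (b)

Assume $R>0$ and $J<\infty$, since otherwise there is nothing to prove. Let $m_j$ be the mean of $(\theta'-\theta)^\top T$ under $p_{\theta^{(j)}}$. Then
$$\mathrm{KL}(q_0\|q_1)+\mathrm{KL}(q_1\|q_0)=\frac1\ell\sum_{j=1}^\ell(m_j-m_{j-1})=\frac J\ell.$$
Pinsker's inequality gives $\|q_0-q_1\|^2\le J/(4\ell)$. By Lemma 1, $\max\{a,b\}\ge1/2$ for every $\ell\ge J$.

Let $\ell_0$ be the least power of two that is at least $\max\{1,J\}$. At each length from $\ell_0$ onward, all five rounds fail with probability less than $1/4$. Therefore
$$\mathbb EN\le10\ell_0+5\sum_{i\ge1}2^i\ell_04^{-i}=15\ell_0\le30\max\{1,J\}.\qquad∎$$

## C Proof of Theorem 3

### C.1 The family and part (a)

Put $\lambda=1/K$ and $H=160K^3$. A dataset is a point $x=(w,s_1,\dots,s_K)$ of $[0,H]\times[0,\infty)^K$. The reference measure is $e^{-w}dw\prod_k\lambda e^{-\lambda s_k}ds_k$. The family is indexed by $\zeta\in[0,H]^K$, with
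$$h_\theta(x)=\exp(\zeta_\theta+w-s_\theta).$$
Then $Z(\theta)=e^{\zeta_\theta}H\lambda/(1+\lambda)$. Under $p_\theta$ the coordinates are independent. The coordinate $w$ is uniform on $[0,H]$, $s_\theta$ is exponential with rate $1+\lambda$, and every other $s_k$ is exponential with rate $\lambda$. Writing $S_k$ for the $s_k$-coordinate of $y$, we have $\pi_y(k)\propto e^{-S_k}$.

Both ideal chains go from any state to any state $k$ with probability at least $\pi_y(k)/K$. So their spectral gaps are at least $1/K$, and their error after $3K$ iterations is at most $e^{-3}<1/20$. By Theorem 1, the race completes $3K$ iterations within $480K\log(3K+1)$ simulations with probability at least $19/20$. Halting it at that budget proves (a).

We record a consequence of success for use below. Let $\theta^*$ be a posterior draw, independent of $\theta_0$ given $y$. If some $k\ne\theta_0$ has $S_k\le S_{\theta_0}$, then $\pi_y(\theta_0)\le1/2$. The minimum of $S_k$ over $k\ne\theta_0$ is exponential with rate $1-\lambda$, so
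$$\mathbb P(\theta^*\ne\theta_0)\ge(1-\lambda)/4\ge0.24.$$
Also, $(\theta^*,y)$ has the same law as $(\theta_0,y)$, so $\mathbb P(S_{\theta^*}>4)\le e^{-4}<0.02$. Any successful algorithm therefore satisfies
$$\mathbb P(\hat\theta\ne\theta_0)\ge0.14,\qquad \mathbb P(\hat\theta\ne\theta_0,\ S_{\hat\theta}\le4)\ge0.1.\tag{5}$$

### C.2 Proof of part (b)

The idea is that ruling out a candidate $k$ with $S_k=s$ takes about $K/s$ evaluations. The values $S_k$ have roughly unit spacing up to $K$, which leads to a harmonic sum.

We may assume $B\le K^2$. Draw $\zeta$ uniformly from $[0,H]^K$, so that (5) still holds after averaging. When the algorithm evaluates $h_j$ on a dataset simulated from $p_{j'}$ with $j'\ne j$, charge the evaluation to both $j$ and $j'$. Let $A_k$ be the total charge to $k$. Then $\sum_kA_k\le2B$. For $k\ne i$, define
$$g_{ik}(s)=\mathbb P(\hat\theta=k\mid\theta_0=i,S_k=s),\qquad c_{ik}(s)=\mathbb E(A_k\mid\theta_0=i,S_k=s).$$

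**Lemma 3.** *For $0\le s\le s'\le K$,*
$$g_{ik}(s)\le g_{ik}(s')+\lambda s'c_{ik}(s')+\tfrac1{80}.$$

*Proof.* Put $u=s'-s$. We couple a run with $S_k=s$ and a second run, marked by primes, with $S_k'=s'$. They share the algorithm's randomness, all other coordinates of $y$, and $\zeta_j$ for $j\ne k$. Couple the remaining uniform variables so that $\zeta_k'=\zeta_k+u$, except with probability $u/H$. All evaluations at $y$ then agree.

For each simulated dataset, generate $w$ at once and generate each $s_j$ when it is first needed. Two exponential variables of rate $\lambda$ can be coupled so that a specified one exceeds the other by $u$, except with probability $1-e^{-\lambda u}\le\lambda u$. We use this as follows.

- For a simulation from $p_j$ with $j\ne k$, share all coordinates except $s_k$. When $h_k$ is first requested, try to arrange $s_k'=s_k+u$.
- For a simulation from $p_k$, share $s_k$ and try to arrange $w'=w-u$, which fails with probability $u/H$. When $h_j$ with $j\ne k$ is first requested, try to arrange $s_j'=s_j-u$.

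After any failure, continue the runs independently. Each run has the correct marginal law, and until a failure the runs make the same queries and receive the same answers.

Each attempt to couple exponentials occurs at an evaluation charged to $k$ in the primed run. It fails with conditional probability at most $\lambda u$ given the past. The total probability of failure is therefore at most
$$\lambda u\,c_{ik}(s')+(B+1)u/H\le\lambda s'c_{ik}(s')+\tfrac1{80}.\qquad∎$$

Define $G(s)=K^{-2}\sum_{i\ne k}g_{ik}(s)$ and $C(s)=K^{-2}\sum_{i\ne k}c_{ik}(s)$, where the sums are over ordered pairs. We have $\mathbb P(\theta_0=i)=1/K$, and given $\theta_0=i\ne k$ the variable $S_k$ has density $e^{-\lambda s}/K$. Hence (5) and the bound on the total charge give
$$\int_0^4G(s)e^{-\lambda s}ds\ge\frac1{10},\qquad\int_0^\infty G(s)e^{-\lambda s}ds\le1,\qquad\int_0^\infty C(s)e^{-\lambda s}ds\le2B.$$

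By the first inequality, $G(s_0)\ge1/40$ for some $s_0\in[0,4]$. Apply Lemma 3 at $s_0$ and sum over the pairs. For every $s\in[4,K]$, this gives
$$C(s)\ge\frac Ks\left\{\frac1{80}-G(s)\right\}.$$
Since $e^{-\lambda s}\ge1/e$ on this interval,
$$2B\ge\frac K{80e}\int_4^K\frac{ds}s-\frac K4\int_4^KG(s)e^{-\lambda s}ds\ge\frac{K\log(K/4)}{80e}-\frac K4.$$
As $160e<435$, part (b) follows. ∎

### C.3 Proof of part (c)

Consider an exchange step from $\theta_0$ with proposal $k\ne\theta_0$ and auxiliary dataset $z\sim p_k$. Its ratio is $\rho=e^{X-Y}$, where
$$X=S_{\theta_0}+s_k(z),\qquad Y=S_k+s_{\theta_0}(z).$$
These are independent gamma variables of shape two, with rates $1+\lambda$ and $\lambda$ respectively. The density of $Y$ at $u$ is at most $\lambda^2u$. Therefore
$$\mathbb E\min\{1,\rho\}\le\lambda^2\,\mathbb E\int_0^\infty u\min\{1,e^{X-u}\}\,du=\lambda^2\,\mathbb E\Big(\frac{X^2}2+X+1\Big)\le\frac6{K^2}.$$
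The chain is stationary given $y$, so the probability that it moves within $n$ iterations is at most $6n/K^2$. By (5), success requires $n\ge0.14K^2/6>K^2/50$. ∎

### C.4 Arbitrary data in arbitrary models

Use the same construction with $K=2$, but let $\lambda>0$ be arbitrarily small and put $H=1/\lambda$. Fix $\theta_0=1$, $S_1=\zeta_1=0$, and the $w$-coordinate of $y$. Compare the cases $S_2=\zeta_2=0$ and $S_2=\zeta_2=3$. The posterior probability of $\theta=2$ is $1/2$ in the first case and less than $0.05$ in the second.

The coupling in Lemma 3 shows that the outputs of a $B$-query algorithm in the two cases are within $3B(\lambda+1/H)=6\lambda B$ in total variation. Accuracy $1/10$ in both cases therefore requires $B\ge1/(24\lambda)$. This is unbounded as $\lambda\to0$, although the ideal MH chain has spectral gap at least $1/2$.
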